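# Rational parametrizations of the homogeneous spaces of Borovoi–Kunyavskiĭ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyễn Mạnh Linh proved the Hasse principle and weak approximation for a family of homogeneous spaces of $\mathrm{SL}_m$ whose stabilizers are nilpotent of class 2. We strengthen this theorem: finitely many morphisms from open subsets of affine spaces reach every rational point and every family of local points. Up to the Brauer–Manin obstruction, the same holds for $\mathrm{SL}_m/F$, for every finite group $F$ of class 2 and every number field. In particular, all these varieties have finitely many R-equivalence classes.

## 1. Introduction

### 1.1. Interest of the problem

Let $X$ be a homogeneous space of $\mathrm{SL}_m$ with finite stabilizers over a number field $k$, and put $X(k_\Omega)=\prod_vX(k_v)$. A conjecture of Colliot-Thélène asserts that the closure $\overline{X(k)}\subseteq X(k_\Omega)$ is the set $X(k_\Omega)^{\mathrm{Br}}$ cut out by the unramified Brauer group. Borovoi [Bor96] proved it for abelian stabilizers, and Harpaz and Wittenberg [HW20] for supersolvable ones.

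Linh [Lin22, Théorèmes A et B] proved that $\overline{X(k)}=X(k_\Omega)$ for a family of spaces introduced by Borovoi and Kunyavskiĭ [BK97], whose stabilizers are nilpotent of class 2. Other stabilizers of class 2 can violate the Hasse principle [Lin26]. The preprint of Demeio [Dem26, Theorem 1.1] proves the conjecture for all solvable geometric stabilizers.

These results describe the closure of $X(k)$. One may ask for more, namely for finitely many morphisms $f_i:U_i\to X$, with $U_i$ open in an affine space, such that
$$X(k)=\bigcup_if_i(U_i(k)).$$
Such parametrizations exist for tori, hence for abelian stabilizers, by Colliot-Thélène and Sansuc [CS77]. They also exist for Châtelet surfaces [CSS87].

Their existence forces the set $X(k)/R$ of R-equivalence classes to be finite. For smooth proper rationally connected varieties, this finiteness is known over local fields [Kol99]. Over number fields it is known for reductive groups [Gil97] but is open in general; see [Wit22, §4.1] and the introduction of [SI26].

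We construct such parametrizations for all the spaces in Linh's theorems, and for all constant stabilizers of class 2. The latter include Saltman's groups [Sal84], for which $X$ is not even geometrically retract rational.

### 1.2. Notation and conventions

Fields have characteristic zero, and $\Gamma_K$ is the absolute Galois group of $K$. If $N$ is a finite $\Gamma_K$-module killed by $n$, we write $\hat N$ for its Cartier dual and put $N(-1)=\mathrm{Hom}(\mu_n,N)$. The Kummer class of $a\in K^\times$ is $(a)\in H^1(K,\mu_n)$. A subscript $v$ denotes localization, and $\langle\,,\rangle_v$ is the local Tate pairing.

For a finite $K$-subgroup $F\subseteq\mathrm{SL}_m$ and $X=\mathrm{SL}_m/F$, each point of $X(K)$ has a class in $H^1(K,F)$. This identifies $H^1(K,F)$ with the set of $\mathrm{SL}_m(K)$-orbits in $X(K)$ [Ser94, I.5.4]. Over a local field these orbits are open.

A *chart* of a $k$-variety $X$ is a smooth $k$-morphism $f:U\to X$, where $U$ is a dense open subset of an affine space.

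### 1.3. Statements of the main theorems

Let $A$ be a finite abelian group with trivial Galois action, and let $L$ be an étale $k$-algebra of degree at least 2. Put $I=\mathrm{Hom}_k(L,\bar k)$ and $M=A^I$. Let
$$j:A\otimes A\to M\otimes M=(A\otimes A)^{I\times I}$$
be the inclusion of the constant functions, and let $\phi:M\otimes M\to Z$ be its cokernel. The group of Borovoi–Kunyavskiĭ is $F_{A,L}=Z\times M\times M$, with coordinatewise Galois action and the law
$$(z,x,y)(z',x',y')=(z+z'+\phi(x\otimes y'),\,x+x',\,y+y').$$
We consider the condition
$$k(\mu_q)=k(\mu_p)\quad\text{whenever a power $q>1$ of a prime $p$ divides }\exp(A).\tag{$*$}$$
It holds if $\mu_{\exp(A)}\subseteq k$. It holds for every $k$ if $\exp(A)$ is squarefree.

**Theorem A.** *Assume $(*)$. Let $X$ be a homogeneous space of $\mathrm{SL}_m$ with Springer lien $\mathrm{lien}(F_{A,L})$. There is a finite, possibly empty, family of charts $f_i:U_i\to X$ such that*
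$$X(k)=\bigcup_if_i(U_i(k))\qquad\text{and}\qquad X(k_\Omega)=\bigcup_if_i(U_i(k_\Omega)).$$

The second equality implies the Hasse principle and weak approximation. These are the conclusions of [Lin22], where $\mu_{\exp(A)}\subseteq k$ and $L/k$ is a Galois field extension.

**Theorem B.** *Let $k$ be any number field, and let $X$ be a homogeneous space of $\mathrm{SL}_m$ whose geometric stabilizer $F$ is finite and nilpotent of class at most 2. Assume that the outer Galois action preserves every subgroup of $F/Z(F)$. There is a finite, possibly empty, family of charts $f_i:U_i\to X$ such that*
$$X(k)=\bigcup_if_i(U_i(k))\qquad\text{and}\qquad X(k_\Omega)^{\mathrm{Br}}=\bigcup_if_i(U_i(k_\Omega)).$$

**Corollary C.** *Let $X$ be as in Theorem A or B, with $X(k)\ne\varnothing$.*

1. *The set $X(k)/R$ is finite, and so is $X^c(k)/R$ for every smooth compactification $X^c$.*
2. *There is a finite set of places $S_0$ such that every R-equivalence class of $X(k)$ is dense in $\prod_{v\notin S_0}X(k_v)$.*

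**Corollary D.** *Let $G$ be a finite nilpotent group of class 2 and $k$ a number field. There are finitely many $G$-torsors over open subsets of affine $k$-spaces such that every Galois extension of $k$ with group $G$ is the fibre of one of them at a $k$-point.*

We first prove both theorems with $\overline{X(k)}$ on the left of the second equality (Theorem 5.3). The arithmetic input is class field theory and Poitou–Tate duality. The earlier theorems serve only to identify this closure: [Lin22] under Linh's hypotheses, [HW20] for constant groups, and [Dem26] in the remaining cases.

In §2 we introduce elementary modifications of torsors, which vary in rational families. For abelian groups they are the R-trivial classes of the theory of [CS77]. In §3 we show that they connect all local torsors at almost every place.

After the duality lemmas of §4, we use these modifications in §5 to separate the ramification of any finite collection of global torsors. This step follows the idea of the Scholz conditions in the work of Scholz, Reichardt and Shafarevich (see [NSW08, Chapter IX]). The torsors then lie in a common product set, and a counting argument shows that two of them are connected. Product sets of parameters also occur in [Dem26], following Smith, where they are used to make a Brauer–Manin obstruction vanish.

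## 2. Elementary modifications

### 2.1. Abelian coefficients

Let $N$ be a finite $\Gamma_K$-module killed by $n$. Let $R(K,N)\subseteq H^1(K,N)$ be the subgroup generated by the classes
$$\mathrm{cor}_{K'/K}\,\nu_*(a),\qquad [K':K]<\infty,\quad \nu\in N(-1)^{\Gamma_{K'}},\quad a\in K'^\times .$$
This subgroup does not depend on $n$, and corestriction maps $R(K',N)$ into $R(K,N)$. If $\mu_n\subseteq K$ and $\Gamma_K$ acts trivially on $N$, then
$$R(K,N)=H^1(K,N)=N(-1)\otimes K^\times.\tag{2.1}$$

Let $Q_N=\prod_\nu R_{K_\nu/K}\mathbb G_m$ be the quasi-trivial torus attached to the $\Gamma_K$-set $N(-1)$. Here $\nu$ runs through representatives of the orbits, and $K_\nu$ is the field of definition of $\nu$. There is an equivariant surjection
$$Q_N[n]=\bigoplus_{\nu\in N(-1)}\mu_n\longrightarrow N,\qquad(\zeta_\nu)\longmapsto\sum\nu(\zeta_\nu).$$
By Shapiro's lemma, the induced map
$$Q_N(K)/n=H^1(K,Q_N[n])\longrightarrow H^1(K,N)\tag{2.2}$$
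is $(a_\nu)\mapsto\sum\mathrm{cor}_{K_\nu/K}\nu_*(a_\nu)$. Its image is $R(K,N)$, by transitivity of corestriction. The map (2.2) commutes with extension of $K$.

### 2.2. Moves

We fix the following data until §5.3:

- a finite $k$-group $F$, of order $n$;
- a central $k$-subgroup $Z$ such that $V=F/Z$ is abelian;
- a decomposition $V=V_1\oplus\dots\oplus V_r$ of $\Gamma_k$-modules such that the preimage of each $V_i$ in $F$ is abelian.

A subgroup $W\subseteq V$ is *admissible* if it is one of the $V_i$, or if it is cyclic (possibly zero) and $\Gamma_k$-stable. We keep this same finite list of subgroups over every extension $K$ of $k$. The preimage $\tilde W\subseteq F$ of an admissible subgroup is abelian and normal, and $V$ acts on it by conjugation.

A cocycle $x\in Z^1(K,V)$ therefore gives a twisted module ${}_x\tilde W$, which is an extension of $W$ by $Z$. Let $R_x(K,W)$ be the image of $R(K,{}_x\tilde W)$ in $H^1(K,V)$. It depends only on the class of $x$. It does not change when a class coming from $W$ is added to $x$.

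A *$W$-move* on $H^1(K,V)$ replaces $x$ by $x+c$, where $c\in R_x(K,W)$. The inverse of a move is a move. The *distance* between two classes is the least number of moves joining them, or infinity if there is no such chain.

Similarly, if $s\in Z^1(K,F)$ and $c\in Z^1(K,{}_s\tilde W)$, then $\sigma\mapsto c_\sigma s_\sigma$ is a cocycle. When $[c]\in R(K,{}_s\tilde W)$, we call $[s]\mapsto[cs]$ a $W$-move on $H^1(K,F)$.

A class in $H^1(K,V)$ is *liftable* if it comes from $H^1(K,F)$. A move of a liftable class lifts to a move of any of its lifts. In particular, moves preserve liftability.

**Lemma 2.1.** *Let $x=(x_1,\dots,x_r)\in H^1(K,V)$. Let $K'/K$ be a finite extension which contains $\mu_n$, splits $F$, and kills $x_j$ for all $j\neq i$. Then $\mathrm{cor}_{K'/K}H^1(K',V_i)\subseteq R_x(K,V_i)$.*

*Proof.* The module ${}_x\tilde V_i$ is trivial over $K'$. By (2.1), $R(K',{}_x\tilde V_i)$ surjects onto $H^1(K',V_i)$. Now corestrict. ∎

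### 2.3. Moves in families

**Proposition 2.2.** *Let $X=\mathrm{SL}_m/F$, $s\in H^1(k,F)$ and $D\geq0$. There are finitely many charts $f:U\to X$ with the following properties.*

1. *Every point of $X(k)$ whose class is at most $D$ moves from $s$ lies in one of the sets $f(U(k))$.*
2. *For each of these charts and each place $v$, the set $f(U(k_v))$ is stable under $\mathrm{SL}_m(k_v)$. It contains every point whose class is at most $D$ moves from $s_v$.*

*Proof.* Let $T$ be an integral variety covered by open subsets of affine space, and let $\mathcal P$ be an $F$-torsor on $T$. Let $W$ be admissible. Apply the construction of §2.1 to the finite étale group scheme ${}_{\mathcal P}\tilde W$ over $T$. It gives a torus $Q\to T$, the Weil restriction of $\mathbb G_m$ along a finite étale cover. The variety $Q$ is open in a vector bundle over $T$, so it too is covered by open subsets of affine space.

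The $n$-th power map of $Q$ is a torsor under $Q[n]$. Pushing it out gives a class in $H^1(Q,{}_{\mathcal P}\tilde W)$. Multiplying cocycles of $\pi_1(Q)$ as in §2.2, we obtain an $F$-torsor on $Q$. By (2.2), its fibres at the $K$-points above $t\in T(K)$ are exactly the $W$-moves of $\mathcal P_t$.

Start from $(\mathrm{Spec}\,k,s)$ and iterate, running $D$ times through the list of admissible subgroups. Trivial moves are allowed. So we obtain a pair $(T,\mathcal P)$ whose fibres over $T(K)$ include all classes at most $D$ moves from $s_K$, for every $K\supseteq k$.

Torsors under $\mathrm{SL}_m$ are Zariski-locally trivial. Hence $T$ has a finite cover by nonempty open subsets $T'$ of affine space on which $\mathcal P$ is the pull-back of $\mathrm{SL}_m\to X$ along some $\psi:T'\to X$. Put
$$U=T'\times\mathrm{SL}_m\times\mathbb G_m\simeq T'\times\mathrm{GL}_m,\qquad f(t,g,\lambda)=g\,\psi(t).$$
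The map $f$ is smooth, by generic smoothness and equivariance. Property 1 follows from §1.2. So does property 2, because $T'(k_v)$ is dense in $T(k_v)$ and the class of $\mathcal P_t$ is locally constant on $T(k_v)$. ∎

## 3. Local calculations

The purpose of this section is to verify the following condition.

**(L)** *There are an integer $\ell$ and a finite set of places $S_0$ such that, for $v\notin S_0$, any two liftable classes in $H^1(k_v,V)$ are at distance at most $\ell$.*

### 3.1. Tame ramification

Call a finite place $v$ *good* if $v\nmid n$ and $F$ is unramified at $v$. For an unramified module, corestriction from a finite unramified extension is surjective on unramified $H^1$, because $\hat{\mathbb Z}$ has cohomological dimension 1.

**Lemma 3.1.** *Let $K=k_v$, with $v$ good.*

1. *Every unramified class of $H^1(K,V)$ is liftable, and is at distance at most $r$ from $0$.*
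2. *If a liftable class maps inertia into an admissible subgroup $W$, then one $W$-move makes it unramified.*
3. *One has $R(K,Z)=H^1(K,Z)$.*

*Proof.* (1) An unramified cocycle is lifted by lifting its value at Frobenius. Its components can be removed one at a time by Lemma 2.1, with $K'/K$ unramified.

(2) Let $s$ be a lift and $\pi$ a uniformizer. On inertia, $s$ is a homomorphism to $\tilde W$. It is the composite of the Kummer cocycle of $\pi$ with a homomorphism $\nu:\mu_n\to\tilde W$. For $\tau$ in inertia, one has $s_{\sigma\tau\sigma^{-1}}=s_\sigma\,{}^\sigma s_\tau\,s_\sigma^{-1}$. Thus $\nu:\mu_n\to{}_s\tilde W$ is equivariant. The move by $\nu_*(\pi^{-1})$ makes $s$ trivial on inertia.

(3) As in (2), subtracting a class $\nu_*(\pi)$ leaves an unramified class. This is a corestriction from an unramified extension over which (2.1) applies. ∎

**Corollary 3.2.** *If every subgroup of $V$ is $\Gamma_k$-stable, then (L) holds.*

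*Proof.* At a good place the image of inertia is cyclic, hence admissible. So one can take $\ell=2r+2$. ∎

### 3.2. The construction of Borovoi–Kunyavskiĭ

For $F=F_{A,L}$ we take $V_1=M\oplus0$ and $V_2=0\oplus M$. By [Lin22, Lemme 3.8], the obstruction to lifting $(x,y)\in H^1(K,M)^2$ is $\phi_*(x\cup y)$. Therefore
$$(x,y)\text{ is liftable}\iff x\cup y\in j_*H^2(K,A\otimes A).\tag{3.1}$$
The twist of $\tilde V_2=Z\times M$ by $(x,y)$ has the action
$$\sigma\cdot(z,w)=\big({}^\sigma z+\phi(x_\sigma\otimes{}^\sigma w),\ {}^\sigma w\big).\tag{3.2}$$

In the next lemma, $K=k_v$ with $v$ good, and $L$ is unramified at $v$. We assume $(*)$, and that $A$ is a $p$-group of exponent $e$. Number the $\Gamma_K$-orbits $I_1,\dots,I_t$ of $I$ so that the $p$-adic valuations of their sizes are nondecreasing. Put $J_b=I_1\cup\dots\cup I_b$.

**Lemma 3.3.** *Let $(x,y)\in H^1(K,M)^2$. Suppose that $x=\iota_*(x|_{J_b})$ for an equivariant homomorphism $\iota:A^{J_b}\to M$. Let $c\in H^1(K,A^{I_b})\subseteq H^1(K,M)$ satisfy $x\cup c=0$ in $H^2(K,M\otimes M)$. Then $(x,y)\mapsto(x,y+c)$ is a $V_2$-move. The symmetric statement holds for $V_1$.*

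*Proof.* By restriction and corestriction, we may replace $K$ by an unramified extension of degree prime to $p$. Using $(*)$, we may thus assume that $\mu_e\subseteq K$ and that all orbits in $I$ have $p$-power size. The orbits contained in $I_b$ then have a common size. The Galois group of the unramified extension $K'$ of that degree acts trivially on $J_b$.

Write $A$ as a direct sum of groups $\mu_{e'}$. By Shapiro's lemma, $c$ is a sum of classes $\mathrm{cor}_{K'/K}\nu_*(a)$. Here $\nu:\mu_{e'}\to M$ is the inclusion of one summand at one point of $I_b$, and $(a)$ is the corresponding coordinate of $c_{K'}$. We treat one such term.

The hypothesis gives
$$(x|_{J_b})\cup(a)=0\quad\text{in }H^2(K',A^{J_b}\otimes\mu_{e'}).$$
Let $K''/K'$ be the abelian extension cut out by the homomorphism $\Gamma_{K'}\to(A/e'A)^{J_b}$ induced by $x$. By local class field theory, $a=N_{K''/K'}(a')$ for some $a'\in K''^\times$.

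Since $x=\iota_*(x|_{J_b})$, the image of $x$ in $H^1(K'',M/e'M)$ is zero. Regard $\nu$ as an element of $M(-1)=\mathrm{Hom}(\mu_e,M)$. By (3.2), the obstruction to lifting it to a $\Gamma_{K''}$-invariant element of the twisted module $\tilde V_2(-1)$ is the class of $\sigma\mapsto\phi(x_\sigma\otimes\nu)$ in $H^1(K'',Z(-1))$. This class vanishes, because the equivariant map $w\mapsto\phi(w\otimes\nu)$ factors through $M/e'M$. Hence
$$\mathrm{cor}_{K'/K}\nu_*(a)=\mathrm{cor}_{K''/K}\nu_*(a')\in R_{(x,y)}(K,V_2).$$
The proof for $V_1$ is the same, up to a sign in (3.2). ∎

**Proposition 3.4.** *Assume $(*)$. Then (L) holds for the twist of $F_{A,L}$ by any cocycle $\mathfrak a\in Z^1(k,V)$.*

*Proof.* For almost all $v$, the cocycle $\mathfrak a_v$ is unramified and lifts to $F_{A,L}$. Translation by $\mathfrak a_v$ then identifies the liftable classes and the moves for the twist with those for $F_{A,L}$. So we may assume $\mathfrak a=0$.

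Let $K=k_v$, with $v$ good and unramified in $L$, and let $(x,y)$ be liftable. We show that $2|I|$ moves, alternately in $V_2$ and $V_1$, lead to a class which maps inertia into the subgroup $A\oplus A$ of constant functions. Every cyclic subgroup of $A\oplus A$ is admissible, so Lemma 3.1 will then finish the proof.

These moves can be chosen independently on the primary components. We therefore assume that $A$ is a $p$-group, and use the notation of Lemma 3.3.

*Case 1: $\mu_p\subseteq K$.* By $(*)$, we have $\mu_e\subseteq K$. Choose a point $i_a\in I_a$ for each $a$. For $a>1$ and $i=\sigma i_a$, put
$$O_i=\sigma\,\mathrm{Stab}(i_a)\,i_1\subseteq I_1.$$
This set has size $|I_1|/\gcd(|I_1|,|I_a|)$, which is prime to $p$. For $1\le b\le t$, define $\Theta_b:M\to M$ by
$$(\Theta_bw)(i)=\begin{cases}w(i)&\text{if }i\in J_b,\\ |O_i|^{-1}\sum_{i'\in O_i}w(i')&\text{if }i\notin J_b.\end{cases}$$
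The map $\Theta_b$ is an equivariant idempotent. It factors through restriction to $J_b$, it fixes the constant functions, and $\Theta_t=\mathrm{id}$. By (3.1),
$$\Theta_bx\cup\Theta_{b'}y=x\cup y\qquad\text{for all }b,b'.$$
Moreover $\Theta_{b-1}-\Theta_b$ takes its values in $A^{I_b}$. So by Lemma 3.3, both arrows in
$$(\Theta_bx,\Theta_by)\longmapsto(\Theta_bx,\Theta_{b-1}y)\longmapsto(\Theta_{b-1}x,\Theta_{b-1}y)\tag{3.3}$$
are moves. Taking $b=t,\dots,2$, we reach $(\Theta_1x,\Theta_1y)$.

Since $\mu_e\subseteq K$, the values of $x$ and $y$ on inertia are $\Gamma_K$-invariant. They are therefore constant on $I_1$, and $\Theta_1$ sends them to constant functions on $I$.

*Case 2: $\mu_p\not\subseteq K$.* Local duality gives $H^2(K,A\otimes A)=0$, so $x\cup y=0$. For $0\le b\le t$, let $\Theta_b$ be restriction to $J_b$ followed by extension by zero. The arrows (3.3) are again moves, and they lead to $(0,0)$. ∎

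## 4. Three arithmetic lemmas

Let $K$ be a number field and $N$ a finite $\Gamma_K$-module. Write $\mathbb P^1(K,N)$ for the restricted product of the groups $H^1(K_w,N)$. By Poitou–Tate duality [NSW08, §8.6], the images of $H^1(K,N)$ and $H^1(K,\hat N)$ are exact annihilators of each other. This has the following consequence.

**(PT)** *Let $H\subseteq\mathbb P^1(K,N)$ be an open subgroup. An element of $\mathbb P^1(K,N)$ is the sum of a global class and an element of $H$ if and only if it is orthogonal to every $\alpha\in H^1(K,\hat N)$ which is orthogonal to $H$.*

The first two lemmas are in the spirit of the arithmetic lemma of [Lin22, §5.1].

**Lemma 4.1.** *Let $K/k$ be finite Galois and $k\subseteq k'\subseteq K$. Let $\Sigma$ and $T$ be disjoint finite sets of places of $k$. Assume that $\Sigma$ contains the places dividing $n\infty$ and those ramified in $K$. Assume that every element of $\mathrm{Gal}(K/k)$ is the Frobenius of a place above $T$.*

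*Given $a_v\in(k'\otimes k_v)^\times$ for $v\in\Sigma$, there is $a\in k'^\times$ such that:*

1. *$a\equiv a_v$ modulo $n$-th powers, for all $v\in\Sigma$;*
2. *the class $(a)$ is unramified above every $v\notin\Sigma\cup T$ which is not totally split in $K$.*

*Proof.* Let $H\subseteq\mathbb P^1(k',\mu_n)$ consist of the families which vanish above $\Sigma$ and are unramified at the places in 2. Let $\chi\in H^1(k',\mathbb Z/n)$ be orthogonal to $H$.

The character $\chi$ vanishes above almost all places totally split in $K$. By Chebotarev's theorem it factors through $\mathrm{Gal}(K/k')$. It also vanishes above $T$, and the decomposition groups above $T$ cover $\mathrm{Gal}(K/k')$. So $\chi=0$, and (PT) applies. ∎

In the next two lemmas, $N$ is a finite $\Gamma_k$-module killed by $n$, and $K/k$ is a finite Galois extension which splits $N$ and contains $\mu_n$. A class in $H^1(k_v,N)$ is a *local norm from $K$* if it lies in the image of
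$$\mathrm{cor}_v:\bigoplus_{w\mid v}H^1(K_w,N)\to H^1(k_v,N).$$

**Lemma 4.2.** *Let $K'\supseteq K$ be finite Galois over $k$. Let $\Sigma$ be a finite set containing the places dividing $n\infty$ and those ramified in $K'$. For $v\in\Sigma$, let $c_v$ be a local norm from $K$. Assume that every $\Gamma_k$-equivariant homomorphism $\mathrm{Gal}(K'/K)\to\hat N$ is the restriction of some $\alpha\in H^1(k,\hat N)$ with*
$$\sum_{v\in\Sigma}\langle c_v,\alpha\rangle_v=0.$$
*Then some $c\in\mathrm{cor}_{K/k}H^1(K,N)$ has localization $c_v$ at each $v\in\Sigma$, and is ramified outside $\Sigma$ only at places totally split in $K'$.*

*Proof.* Choose $b\in\mathbb P^1(K,N)$, supported above $\Sigma$, with $\mathrm{cor}_vb=c_v$ for $v\in\Sigma$. Let $H$ be the open subgroup generated by:

- the families which vanish above $\Sigma$ and are unramified above each $v\notin\Sigma$ not totally split in $K'$;
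- the kernels of the maps $\mathrm{cor}_v$, for all $v$.

Let $\beta\in H^1(K,\hat N)=\mathrm{Hom}(\Gamma_K,\hat N)$ be orthogonal to $H$. By the first item and Chebotarev's theorem, $\beta$ factors through $\mathrm{Gal}(K'/K)$. For $g\in\mathrm{Gal}(K/k)$, the kernel of $\mathrm{cor}_v$ contains the image of $g-1$. So $g^{-1}\beta-\beta$ vanishes everywhere locally, and hence vanishes.

Thus $\beta$ is equivariant, and is the restriction of a class $\alpha$ as in the statement. The pairing of $b$ with $\beta$ is $\sum_{v\in\Sigma}\langle c_v,\alpha\rangle_v=0$. By (PT), $b$ is congruent modulo $H$ to a global class. We take for $c$ its corestriction. ∎

**Lemma 4.3.** *The subgroup $\mathrm{cor}_{K/k}H^1(K,N)$ has index at most $|N|^{[K:k]^2}$ in the group of classes of $H^1(k,N)$ which are everywhere local norms from $K$.*

*Proof.* Let $N'$ be the kernel of the trace map $\mathbb Z[\mathrm{Gal}(K/k)]\otimes N\to N$. The quotient in question embeds in $Ш^2(k,N')$, which is dual to $Ш^1(k,\hat N')$. Since $K$ splits $\hat N'$, the latter group lies in $H^1(\mathrm{Gal}(K/k),\hat N')$. This group has order at most $|N'|^{[K:k]}$. ∎

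## 5. The main results

### 5.1. Separating the ramification

We keep the data of §2.2 and assume (L). Fix a finite Galois extension $k_1/k$ which splits $F$ and contains $\mu_{2n}$. Enlarge $S_0$ so that it contains the places dividing $n\infty$ and those ramified in $k_1$.

A class in $H^1(k,V)$ or $H^1(k,V_i)$ restricts to a $\Gamma_k$-equivariant homomorphism on $\Gamma_{k_1}$. We write $k_1(x,x',\dots)$ for the field cut out by the restrictions of $x,x',\dots$. It is Galois over $k$.

Let $W_1,\dots,W_u$ be the list of admissible subgroups, repeated $\ell$ times. After inserting trivial moves, every chain of at most $\ell$ moves has successive types $W_1,\dots,W_u$.

Choose pairwise disjoint finite sets of places $T_1,\dots,T_u$ outside $S_0$ as follows. For each $(\xi,g)\in V\rtimes\mathrm{Gal}(k_1/k)$, the set $T_j$ contains a separate place $v$, with a chosen extension to $\bar k$ whose Frobenius acts on $k_1$ by $g$. Let $t_v\in H^1(k_v,V)$ be the class of the unramified cocycle sending this Frobenius to $\xi$.

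Suppose that $x\in H^1(k,V)$ satisfies $x_v=t_v$ for all $v\in T_j$. Then $\mathrm{Gal}(k_1(x)/k)$ is a subgroup of $V\rtimes\mathrm{Gal}(k_1/k)$ meeting every conjugacy class, so it is the whole group. Each of its elements is then the Frobenius of a place above $T_j$.

Put $S=S_0\cup T_1\cup\dots\cup T_u$. This set is now fixed, independently of the classes considered below. A class $x$ is *reduced* at $v\notin S$ if $v$ splits totally in $k_1$ and $x_v$ comes from $H^1(k_v,W)$ for some admissible $W$.

**Lemma 5.1.** *Let $x\in H^1(k,V)$ be liftable. Prescribe unramified local classes at a finite set $P$ of places outside $S$. In at most $2u$ moves, one can reach a class which has these localizations on $P$, and which is unramified or reduced at every $v\notin S$.*

*Proof.* We first arrange that $x_v=t_v$ on $T_1\cup\dots\cup T_u$. By (L) and Lemma 3.1, at each such place there is a chain of types $W_1,\dots,W_u$ from $x_v$ to $t_v$. At each stage, the local moves come through (2.2) from local points of a quasi-trivial $k$-torus. Weak approximation on this torus realizes them all by one global move. This takes $u$ moves.

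Enlarge $P$ by the other places outside $S$ where the resulting class is ramified, and prescribe $0$ there. At every $v\in P$, choose a chain of types $W_1,\dots,W_u$ leading to the prescribed class. We now make $u$ further moves, always writing $x$ for the current class.

For the $j$-th move, put $K=k_1(x)$ and
$$\Sigma=(S\smallsetminus T_j)\cup P\cup\{v\notin S:x\text{ is ramified at }v\}.$$
Let $Q$ be the torus attached to ${}_x\tilde W_j$. It is split by $K$. For $v\in P$, let $a_v\in Q(k_v)$ induce the $j$-th move of the chosen chain. For the other $v\in\Sigma$, put $a_v=1$.

The preceding moves have not changed $x$ on $T_j$. So Lemma 4.1 applies to each factor of $Q$, with $T=T_j$. It gives a move $x\mapsto x+c$ with the prescribed effect on $\Sigma$.

If $x+c$ is ramified at some $v\notin\Sigma\cup T_j$, then $v$ splits totally in $K$. In that case $x_v=0$, so $x+c$ is reduced at $v$. The later moves do not change the localization at $v$. After the last move we have the required class. ∎

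### 5.2. The finiteness theorem

**Theorem 5.2.** *Assume (L). There are integers $h$ and $D$ such that, among any $h+1$ liftable classes in $H^1(k,V)$, two are at distance at most $D$.*

*Proof.* Call a family $x^1,\dots,x^a\in H^1(k,V)$ *separated* if it has the following three properties.

- **(i)** Its members have the same localizations on $S$.
- **(ii)** If a component $x_i^b$ is ramified at $v\notin S$, then $v$ splits totally in $k_1$, and $(x_j^{b'})_v=0$ for all $j\ne i$ and all $b'$.
- **(iii)** The homomorphism $(x^1,\dots,x^a):\Gamma_{k_1}\to V^a$ is surjective.

We keep one separated family, initially empty, for each element of the finite set $\prod_{v\in S}H^1(k_v,V)$. Steps 1 and 2 show that any liftable class $x$ can be added to one of these families after at most $2u+r$ moves.

**Step 1. Preparing the new class.** Let $P_0$ be the set of places outside $S$ at which some member of some family ramifies. Prescribe the zero class on $P_0$.

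For each $\xi\in V$, choose a further place outside $S$ which splits totally in the field cut out over $k_1$ by all members of all families. Prescribe there the unramified class sending Frobenius to $\xi$. Let $P$ consist of $P_0$ and these places, and apply Lemma 5.1 to $x$.

The localizations of the resulting class on $S$ select one family $x^1,\dots,x^a$, possibly empty. By (iii) and the conditions on $P\smallsetminus P_0$,
$$(x^1,\dots,x^a,x):\Gamma_{k_1}\to V^{a+1}\quad\text{is surjective.}\tag{5.1}$$
The remaining moves will not change $x$ on $S\cup P$, so (5.1) will remain true.

Let $B$ be the set of places outside $S$ where $x$ now ramifies. It is disjoint from $P$, and $x$ is reduced at each place of $B$.

**Step 2. Replacing the ramified places.** We modify $x_1,\dots,x_r$ in this order. At the $i$-th stage we apply Lemma 4.2 to $N=V_i$, with
$$K=k_1(x_j:j\ne i),\qquad K'=K\cdot k_1(x_j^b:j\ne i,\ b\le a).$$
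We take for $\Sigma$ the union of $S\cup P\cup B$ with the set of places where the current $x$ ramifies. We put $c_v=-(x_i)_v$ for $v\in B$, and $c_v=0$ for the other $v\in\Sigma$. There are two hypotheses to check.

*The class $c_v$ is a local norm from $K$, for $v\in B$.* The current $x_v$ is obtained from a reduced class by deleting its first $i-1$ components. So either it has at most one nonzero component, or it equals $\nu_*(\lambda)$ for some $\nu\in V(-1)$ and $\lambda\in k_v^\times$.

In the first case, either $c_v=0$ or $v$ splits totally in $K$. In the second case, the completions of $K$ at $v$ lie in $k_v(\lambda^{1/n})$. Since $\mu_{2n}\subseteq k_v$, the Hilbert symbol $(\lambda,\lambda)_n=(\lambda,-1)_n$ is trivial. So $\lambda$ is a norm from that field, and $c_v$ is a local norm from $K$.

*The orthogonality condition holds.* By (5.1), there is an equivariant isomorphism
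$$\mathrm{Gal}(K'/K)\simeq\bigoplus_{b\le a}\bigoplus_{j\ne i}V_j.$$
Every equivariant homomorphism from this group to $\hat V_i$ is therefore the restriction of a sum of classes $\alpha=\theta_*x_j^b$. Here $j\ne i$ and $\theta\in\mathrm{Hom}_{\Gamma_k}(V_j,\hat V_i)$. Fix one such $\alpha$.

The component $x_i$ has not been changed since Step 1. So it is unramified outside $S\cup B$ and vanishes on $P_0$. The class $\alpha$ is unramified outside $S\cup P_0$. Hence $\langle x_i,\alpha\rangle_v=0$ for $v\notin S\cup B$. Using global reciprocity twice, and the equality of $x$ and $x^b$ on $S$, we get
$$\sum_{v\in\Sigma}\langle c_v,\alpha\rangle_v
=-\sum_{v\in B}\langle x_i,\alpha\rangle_v
=\sum_{v\in S}\langle x_i^b,\alpha\rangle_v
=-\sum_{v\notin S}\langle x_i^b,\theta_*x_j^b\rangle_v .$$
Each term of the last sum vanishes. Indeed, by (ii), either both classes are unramified at $v$, or one of them is zero at $v$.

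Lemma 4.2 now gives a class $c$, and $x_i\mapsto x_i+c$ is a move by Lemma 2.1. The new $x_i$ vanishes on $B\cup P_0$. It also vanishes at the ramified places introduced at earlier stages, since those places were totally split in $k_1(x_i)$. Outside $S$, it is thus ramified only at new places which split totally in $K'$.

At these new places, $x_j$ and all the $x_j^b$ vanish for $j\ne i$. The later stages leave the localizations there unchanged. Finally, the old members ramify outside $S$ only on $P_0$, where $x$ vanishes. So after the $r$-th stage, the family $x^1,\dots,x^a,x$ is separated.

**Step 3. Counting in a separated family.** Put
$$C=|V|^{(|V|\,[k_1:k])^2},\qquad h=C^r\prod_{v\in S}|H^1(k_v,V)|.$$
Starting from $h+1$ liftable classes, Steps 1 and 2 produce a separated family $x^1,\dots,x^a$ with $a>C^r$.

Let $\Lambda_i\subseteq H^1(k,V_i)$ be the finite group generated by the differences $x_i^b-x_i^1$. The finite set
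$$\mathcal G=x^1+(\Lambda_1\times\dots\times\Lambda_r)$$
contains all the $x^b$.

Let $y\in\mathcal G$ and $K=k_1(y_j:j\ne i)$. We claim that each $c\in\Lambda_i$ is a local norm from $K$ at every place $v$. If $v\in S$, then $c_v=0$ by (i). If $v\notin S$, there are three cases.

- Some $x_i^b$ ramifies at $v$. Then $v$ splits totally in $K$, by (ii).
- Some $x_j^b$ with $j\ne i$ ramifies at $v$. Then $c_v=0$, by (ii).
- No $x^b$ ramifies at $v$. Then $c$ and $K$ are both unramified at $v$, and corestriction is surjective on unramified classes.

This proves the claim. By Lemmas 4.3 and 2.1, at least $|\Lambda_i|/C$ elements of $\mathcal G$ can be reached from $y$ by one $V_i$-move.

Start from $x^b$, and move the first coordinate, then the second, and so on. Different choices give different endpoints. So at least
$$\prod_{i=1}^r\frac{|\Lambda_i|}{C}=\frac{|\mathcal G|}{C^r}$$
elements of $\mathcal G$ are within distance $r$ of $x^b$. Since $a>C^r$, two of these subsets meet. Thus two of the original classes are at distance at most $D=2(2u+r)+2r$. ∎

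### 5.3. Parametrization

**Theorem 5.3.** *Let $F$ be as in §2.2, assume (L), and let $X=\mathrm{SL}_m/F$. There are finitely many charts $f_i:U_i\to X$ such that*
$$X(k)=\bigcup_if_i(U_i(k)),\qquad\overline{X(k)}=\bigcup_if_i(U_i(k_\Omega)).$$
*Moreover $f_i(U_i(k_v))=X(k_v)$ for every $i$ and every $v$ outside a finite set $S_0$.*

*Proof.* Take $S_0$ as in §5.1. We first note that $R(k,Z)$ has finite index in $H^1(k,Z)$. By (2.2), the quotient embeds in $H^2(k,Z')$, where $Z'=\ker(Q_Z[n]\to Z)$. By Lemma 3.1(3), its image is locally trivial outside $S_0$. The groups $Ш^2(k,Z')$ and $H^2(k_v,Z')$ are finite, so this image is finite.

Let $h,D$ be as in Theorem 5.2. Choose a maximal set of liftable classes in $H^1(k,V)$ at mutual distance greater than $D$. It has at most $h$ elements; let $s_1,s_2,\dots$ be lifts of them.

Every class in $H^1(k,F)$ is at most $D$ moves from a class having the same image in $H^1(k,V)$ as some $s_j$. Such a class is $z\cdot s_j$ for some $z\in H^1(k,Z)$ [Ser94, I.5.7]. One more move, with $W=0$, puts $z$ in a fixed finite set of representatives modulo $R(k,Z)$.

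Apply Proposition 2.2 to these finitely many classes $z\cdot s_j$, allowing $\max(D,\ell)+1$ moves. The resulting charts cover $X(k)$. For $v\notin S_0$, condition (L) and Lemma 3.1(3) show that any two classes of $H^1(k_v,F)$ are joined by $\ell+1$ moves. So every chart is surjective on $k_v$-points.

Weak approximation on $U_i$ gives $f_i(U_i(k_\Omega))\subseteq\overline{X(k)}$. Conversely, let $(P_v)\in\overline{X(k)}$. Some $P\in X(k)$ lies in the $\mathrm{SL}_m(k_v)$-orbit of $P_v$ for all $v\in S_0$. Choose $i$ with $P\in f_i(U_i(k))$. Then $P_v\in f_i(U_i(k_v))$ for every $v$. ∎

*Proof of Theorem A.* We first check that $Z$ is the centre of $F_{A,L}$. Let $x\in M$ be nonzero. For a suitable $y\in M$ supported at one point, $x\otimes y$ is nonzero. It is not a constant function, since $|I|\ge2$. So $\phi(x\otimes y)\ne0$, and the same argument applies to the second variable. Also $Z$ is the derived subgroup, because $\phi$ is surjective.

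If $X(k)\ne\varnothing$, the stabilizer of a rational point is a $k$-form of $F_{A,L}$ with the same outer action. It is therefore the twist by a cocycle in $V$. Proposition 3.4 and Theorem 5.3 provide the charts. If $X(k)=\varnothing$, we take no charts.

It remains to see that $\overline{X(k)}=X(k_\Omega)$. Under Linh's hypotheses this is [Lin22, Théorèmes A et B]. In general, by Demeio's theorem, it suffices to show that $\mathrm{Br}_{\mathrm{nr}}X$ consists of constant classes. We follow the computation of [Lin22].

By Bogomolov's formula [Lin22, Lemme 4.8], $\mathrm{Br}_{\mathrm{nr}}X_{\bar k}$ vanishes if the kernel of the commutator map $\bigwedge^2V\to Z$ is generated by its decomposable elements. This kernel is
$$\textstyle\bigwedge^2M\oplus j(A\otimes A)\oplus\bigwedge^2M,$$
which has that property.

By [Lin22, Proposition 4.6], the algebraic unramified Brauer group modulo constants is $Ш^1_\omega(k,\hat M)^2$. Here $Ш^1_\omega$ denotes the classes vanishing at almost all places. By Shapiro's lemma, this is a sum of groups $Ш^1_\omega(L',\mu_q)$, where $L'$ is a factor of $L$ and $q$ is a power of a prime $p$, with $q\mid\exp(A)$. By $(*)$, the degree of $L'(\mu_q)/L'$ is prime to $p$. Restriction, corestriction and Chebotarev's theorem show that these groups vanish. ∎

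*Proof of Theorem B.* If $X(k)\neq\varnothing$, write $X=\mathrm{SL}_m/F$. Take $Z=Z(F)$, and decompose $V$ into cyclic groups $V_i$. These are Galois-stable, and their preimages are abelian. Corollary 3.2 and Theorem 5.3 provide the charts. If $X(k)=\varnothing$, we take no charts.

Finally, $\overline{X(k)}=X(k_\Omega)^{\mathrm{Br}}$ by [Dem26, Theorem 1.1]. When the stabilizer is supersolvable, for example when it is constant, this is already [HW20, Théorème B]. ∎

*Proof of Corollaries C and D.* Two points of $U_i(k)$ lie on a line, so $f_i(U_i(k))$ is contained in one R-equivalence class. Thus $X(k)/R$ is finite. Each class contains some $f_i(U_i(k))$, which is dense in $\prod_{v\notin S_0}X(k_v)$ by Theorem 5.3.

A point $P\in X^c(k)$ is the specialization of a point $\tilde P\in X(k((t)))$. Every $F$-torsor over $k((t))$ extends to $\mathbb G_m$. Hence the $\mathrm{SL}_m(k((t)))$-orbit of $\tilde P$ contains a $k(t)$-point. Since $\mathrm{SL}_m(k(t))$ is dense in $\mathrm{SL}_m(k((t)))$, some point of $X(k(t))$ specializes to $P$. So $X(k)/R\to X^c(k)/R$ is surjective. This proves Corollary C.

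For Corollary D, pull back the torsor $\mathrm{SL}_m\to\mathrm{SL}_m/G$ along the charts. ∎

**Remark 5.4.** Some hypothesis such as $(*)$ is needed for the second equality of Theorem A. Take $k=\mathbb Q$, $L=\mathbb Q\times\mathbb Q$ and $A=\mathbb Z/8$. Then $A$ is a retract of $F_{A,L}$, so weak approximation fails by Wang's counterexample.

In Theorem B, one chart does not always suffice. For $F=\mathbb Z/8$ over $\mathbb Q(\sqrt{17})$, Wang's condition links the two dyadic places. So $\overline{X(k)}$ is not a product of local sets.

**Remark 5.5.** We have not decided whether one chart suffices in Theorem A, nor whether Theorem B holds for every outer action.

Extending Corollary D to all nilpotent groups $G$ would solve the regular inverse Galois problem for them. Indeed, a connected torsor that is not geometrically connected has a fixed nontrivial extension of $k$ contained in all its fibres. By [HW20], there are $G$-extensions containing none of finitely many given nontrivial extensions. To our knowledge, the regular problem for nilpotent groups is open.

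## References

[BK97] M. Borovoi and B. Kunyavskiĭ, *On the Hasse principle for homogeneous spaces with finite stabilizers*, Ann. Fac. Sci. Toulouse Math. (6) 6 (1997), 481–497; erratum, 10 (2001), 779.

[Bor96] M. Borovoi, *The Brauer–Manin obstructions for homogeneous spaces with connected or abelian stabilizer*, J. reine angew. Math. 473 (1996), 181–194.

[CS77] J.-L. Colliot-Thélène and J.-J. Sansuc, *La R-équivalence sur les tores*, Ann. Sci. École Norm. Sup. (4) 10 (1977), 175–229.

[CSS87] J.-L. Colliot-Thélène, J.-J. Sansuc and P. Swinnerton-Dyer, *Intersections of two quadrics and Châtelet surfaces I, II*, J. reine angew. Math. 373 and 374 (1987).

[Dem26] J. L. Demeio, *Solvable descent and the Grunwald problem for solvable groups*, arXiv:2604.18099.

[Gil97] P. Gille, *La R-équivalence sur les groupes algébriques réductifs définis sur un corps global*, Publ. Math. IHÉS 86 (1997), 199–235.

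[HW20] Y. Harpaz and O. Wittenberg, *Zéro-cycles sur les espaces homogènes et problème de Galois inverse*, J. Amer. Math. Soc. 33 (2020), 775–805.

[Kol99] J. Kollár, *Rationally connected varieties over local fields*, Ann. of Math. 150 (1999), 357–367.

[Lin22] Nguyễn Mạnh Linh, *Sur les espaces homogènes de Borovoi–Kunyavskiĭ*, arXiv, March 2022.

[Lin26] Nguyễn Mạnh Linh, *Homogeneous spaces with transcendental Brauer–Manin obstruction to the Hasse principle*, arXiv:2606.09214.

[NSW08] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[Sal84] D. J. Saltman, *Noether's problem over an algebraically closed field*, Invent. Math. 77 (1984), 71–84.

[Ser94] J.-P. Serre, *Cohomologie galoisienne*, 5th ed., Lecture Notes in Math. 5, Springer, 1994.

[SI26] *Stably irrational universal torsors over geometrically rational surfaces*, arXiv:2612.51127.

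[Wit22] O. Wittenberg, *Some aspects of rational points and rational curves*, Proceedings of the International Congress of Mathematicians, 2022.
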